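\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\D}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\p{\partial}
\def\ep{\epsilon}
\def\e{\mathbf{e}}
\def\amp{\rightsquigarrow}
\newcommand{\step}[1]{\medskip\noindent\textbf{\underline{#1}}\par\nobreak\smallskip}
\numberwithin{equation}{section}

\begin{document}

\title[Norm inflation in all supercritical spaces]{Norm inflation for 3D Navier-Stokes equations in every supercritical Besov space except the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

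\begin{abstract}
We show that the three-dimensional Navier-Stokes equations have norm inflation in $\dot B^s_{p,q}(\RR^3)$ for all $1\le p,q\le\infty$ and $s<-1+\frac3p$, with the single exception of $\dot B^0_{2,2}=L^2$. This includes $L^p$ for $1\le p<3$, $p\ne2$. The inflation occurs near every smooth datum, and for $s<-1+\frac2p$ the solution becomes large even in the largest Besov space with the same scaling. At zero regularity, the growth comes from the separation of two thin anti-parallel vortex rings, run forward in time for $p<2$ and backward for $p>2$. We also find the sharp threshold above which all Leray-Hopf solutions issuing from a generic datum instantly lose their Besov regularity.
\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for a viscous incompressible fluid in $\RR^3$,
\begin{equation}\label{eq:NS}
\begin{cases}
\p_t u-\Delta u+u\cdot\nabla u+\nabla\Pi=0,\\
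\D u=0,\\
u|_{t=0}=u_0,
\end{cases}
\end{equation}
with velocity $u$ and pressure $\Pi$. To the Besov space $\dot B^s_{p,q}$ we attach the exponent
\[
\alpha=\frac3p-s ,
\]
so that dilating a function by $\lambda$ multiplies its norm by $\lambda^{-\alpha}$. The symmetry $u\mapsto\lambda u(\lambda^2t,\lambda x)$ of \eqref{eq:NS} preserves the norm when $\alpha=1$, and the space is \emph{supercritical} when $\alpha>1$. One supercritical norm, that of $L^2$, is controlled by its initial value. We ask whether there is any other.

Luo \cite{Luo1,Luo2} proved norm inflation in $\dot B^s_{p,q}$ when $1<\alpha<3$ and $s\ne0$, and asked about $L^p$ with $2<p<3$. Chen and Xie \cite{CX} recently proved inflation in these Lebesgue spaces. Their results leave out $L^p$ with $p<2$, the Besov scale at $s=0$, and the range $\alpha\ge3$. We settle the whole supercritical range.

Let $H^\infty_\sigma$ be the set of divergence-free fields lying in every $H^k(\RR^3)$. A solution is called \emph{smooth} on $[0,T]$ if it belongs to $C([0,T];H^\infty_\sigma)$. We say that \eqref{eq:NS} has \emph{norm inflation from $X$ to $Y$ at $b_0\in H^\infty_\sigma$} if, for every $\ep>0$, there are $0<t^*\le\ep$ and a smooth solution $u$ on $[0,t^*]$ with
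\begin{equation}\label{eq:inflation}
u_0-b_0\in C_c^\infty(\RR^3),\qquad |u_0-b_0|_X\le\ep,\qquad |u(t^*)|_Y\ge\ep^{-1}.
\end{equation}
The usual notion corresponds to $b_0=0$ and $X=Y$.

\begin{theorem}\label{thm:main}
Let $1\le p,q_0,q_1\le\infty$ and $s<-1+\frac3p$. Then \eqref{eq:NS} has norm inflation from $\dot B^s_{p,q_0}$ to $\dot B^s_{p,q_1}$ at every $b_0\in H^\infty_\sigma$, unless
\begin{equation}\label{eq:exception}
s=0,\qquad p=2,\qquad q_0\le2\le q_1 .
\end{equation}
In the case \eqref{eq:exception} there is no such inflation at any $b_0$.

In particular, $L^2$ is the only supercritical Besov space without norm inflation.
\end{theorem}

On a large part of this range, the growth is visible in the weakest norm that scales in the same way.

\begin{theorem}\label{thm:largest}
Let $1\le p\le\infty$ and $s<-1+\frac2p$. Then \eqref{eq:NS} has norm inflation from $\dot B^s_{p,1}$ to $\dot B^{s-3/p}_{\infty,\infty}$ at every $b_0\in H^\infty_\sigma$.

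In particular, for $\alpha>2$ there is norm inflation from $X$ to $Y$ for any two spaces lying between $\dot B^{3-\alpha}_{1,1}$ and $\dot B^{-\alpha}_{\infty,\infty}$.
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item If $(s,p)\ne(0,2)$, Theorem \ref{thm:main} applies to every space between $\dot B^s_{p,1}$ and $\dot B^s_{p,\infty}$. Thus it covers all supercritical Sobolev spaces $\dot W^{s,p}$ other than $L^2$. Among them are $L^p$ for $1\le p<2$ and $2<p<3$.
\item For $p<\infty$ the condition $s<-1+\frac3p$ cannot include equality, by the small data theory in critical spaces \cite[Theorem 5.40]{BCD}.
\item If $b_0=0$, $s=0$ and $p\ne2$, our data are axisymmetric without swirl. The inflating solutions are then smooth for all time \cite{UY}.
\item If $b_0=0$ and $\alpha<4$, Duhamel's formula shows that the inflated norm is finite. For $\alpha\ge4$ it may be infinite, because of the known instantaneous spreading of the velocity \cite{BM}.
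\item For $\alpha=\frac32$, the energy inequality forbids inflation from $\dot B^{3-\alpha}_{1,1}$ to $\dot B^{-\alpha}_{\infty,\infty}$. We do not know whether it occurs for the other values $1<\alpha\le2$.
\end{itemize}
\end{remark}

\subsection{Application to Leray-Hopf solutions}

Norm inflation concerns a sequence of solutions. One may also ask whether a single weak solution keeps the supercritical regularity of its datum, an issue raised in \cite{Luo2}. For finite energy data the answer changes at
\[
s_*(p)=\min\Big\{\frac2p-1,\ \frac3p-\frac32\Big\}.
\]

\begin{theorem}\label{thm:Leray}
Let $1\le p\le\infty$ and $1\le q<\infty$. Let $\mathcal X$ be the Banach space of divergence-free fields in $L^2\cap\dot B^s_{p,q}$.
\begin{enumerate}
\item If $s_*(p)<s<-1+\frac3p$, there is a dense $G_\delta$ set $\mathcal G\subset\mathcal X$ such that every Leray-Hopf solution with $u_0\in\mathcal G$ satisfies
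\[
u\notin L^\infty(0,\delta;\dot B^s_{p,\infty})\quad\text{for all }\delta>0 .
\]
\item If $-4+\frac3p<s<s_*(p)$, every Leray-Hopf solution with $u_0\in\mathcal X$ belongs to $L^\infty(0,T;\dot B^s_{p,q})$ for all $T<\infty$.
\end{enumerate}
\end{theorem}

For example, Leray-Hopf solutions from generic data in $H^s$, $0<s<\frac12$, are unbounded in $H^s$ as $t\to0$. The same proof gives the corresponding statement in $L^2\cap L^p$ for $2<p<3$. Part (2) is an elementary estimate in the spirit of Constantin's $L^1$ bound on the vorticity \cite{Con}, and is included to show that the threshold is sharp. We do not treat the endpoint $s=s_*(p)$.

\subsection{Background and literature}

We recall only the work that bears directly on these theorems, and refer to \cite{BCD,LR} for the general theory.

\textbf{Critical spaces.} Small data give global solutions in $L^3$ \cite{Kato} and in $BMO^{-1}$ \cite{KT}. Norm inflation in $\dot B^{-1}_{\infty,\infty}$ was discovered by Bourgain and Pavlovi\'c \cite{BP}, and extended to $\dot B^{-1}_{\infty,q}$ in \cite{Yon,Wang}. Palasek \cite{Pal} obtained arbitrarily large global solutions from data bounded in $BMO^{-1}(\mathbb T^3)$.

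\textbf{Supercritical spaces.} In \cite{Luo1,Luo2}, a planar vortex mixes or unmixes the third velocity component, as in the $2\frac12$-dimensional flows of DiPerna and Majda \cite{DM}. This rearranges the values of that component, so it cannot change an $L^p$ norm. Chen and Xie \cite{CX} use instead the fact that the $L^p$ norm of a thin vortex ring, $p>2$, increases with its radius. They stretch a ring by a smoothed Hill's vortex and prove that part of its core stays concentrated. Instantaneous loss of Sobolev regularity for the Euler equations is proved in \cite{JMO}. The passage from norm inflation at a dense set of data to a generic statement is familiar from dispersive equations; see \cite{ST}.

\textbf{Anti-parallel vortex rings.} Building on \cite{ISG}, Choi and Jeong \cite{CJ} studied axisymmetric flows whose vorticity is odd in $z$ and has one sign for $z>0$. They proved that the radial moment of the vorticity is monotone, and that it grows without bound when the rings collide; see also \cite{GMT}. We use their monotonicity in the other time direction, in which the rings move apart.

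\subsection{Outline of construction}

For two norms $X$ and $Y$, write $X\amp Y$ if for every $M$ there is a smooth solution $v$ of the \emph{Euler} equations, on some interval $[0,T]$, with
\[
0<|v(0)|_X<\infty,\qquad |v(T)|_Y>M|v(0)|_X .
\]
No bound on $T$ is required. The proof has three steps.

\textbf{Step (a): Long jets.} A $2\frac12$-dimensional flow can be cut off to a long straight tube. For $s\ne0$ we then use the mixing and unmixing of \cite{Luo1,Luo2}. An exponential phase spreads the energy over many dyadic scales, and this handles $\dot B^0_{2,q}$. A steady jet handles $\alpha\ge4$.

\textbf{Step (b): Separating rings.} This is the main new step. We start from two touching rings of opposite sign, with radius $1$ and thickness $a\ll1$. Their energy is at frequency $a^{-1}$, and their velocity is polynomially small in $\dot B^s_{p,1}$ for $s<-1+\frac2p$ and $\alpha<4$. The monotonicity forces the rings apart at some large time. For vorticity of one sign, the energy per dyadic scale is almost nondecreasing in the length scale. Two conclusions follow.
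\begin{itemize}
\item Some length scale of size at least $c/|\log a|$ carries energy $\gtrsim1/|\log a|$. This gives Theorem \ref{thm:largest} for $\alpha<4$.
\item Every small scale carries energy $\lesssim1/|\log a|$. Hence the $\dot B^0_{p,1}$ norm has dropped by a large factor when $2<p<4$, and reversing time produces growth.
\end{itemize}
We never need to follow the shape of the cores or to estimate the separation time.

\textbf{Step (c): Restoring the viscosity.} When $\alpha>1$, the dilation that preserves the norms sends the effective viscosity to zero. So $X\amp Y$ implies norm inflation for \eqref{eq:NS}, as in \cite{CX}. The same dilation makes any smooth background negligible.

\subsection*{Organization of the paper}
\begin{itemize}
\item Section \ref{sec:pre} contains the function spaces and a stability lemma.
\item Sections \ref{sec:jets} and \ref{sec:rings} prove growth for the Euler equations, by jets and by rings.
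\item Section \ref{sec:viscous} transfers the growth to \eqref{eq:NS}.
\item Section \ref{sec:proof} proves the three theorems.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
The norm of a space $X$ is written $|\cdot|_X$, and the subscript $\sigma$ means divergence-free. The Leray projector is $\PP$. We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ for two-sided bounds. Constants may always depend on the Besov indices.

\subsection{Besov spaces}
Fix a smooth $\phi\ge0$ supported in $[\frac12,2]$ with $\sum_{j\in\ZZ}\phi(2^{-j}\,\cdot)=1$ on $(0,\infty)$. Let $\Delta_j$ be the multiplier with symbol $\phi(2^{-j}|\xi|)$, on $\RR^3$ or on $\RR^2$. For $f\in L^2$ put
\[
|f|_{\dot B^s_{p,q}}=\big|\,2^{js}|\Delta_jf|_{L^p}\big|_{\ell^q(\ZZ)}\in[0,\infty].
\]
We use the following standard facts on $\RR^3$ \cite[Chapter 2]{BCD}. A smooth homogeneous multiplier of degree $m$ acts on $\Delta_jf$ with $L^p$ bound $C2^{jm}$, for $1\le p\le\infty$. Bernstein's inequality gives
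\begin{equation}\label{eq:embed}
\dot B^{3-\alpha}_{1,1}\hookrightarrow\dot B^s_{p,q}\hookrightarrow\dot B^{-\alpha}_{\infty,\infty}.
\end{equation}
For $\lambda\in2^\ZZ$ we have $|f(\lambda\cdot)|_{\dot B^s_{p,q}}=\lambda^{-\alpha}|f|_{\dot B^s_{p,q}}$. For $\alpha>0$,
\begin{equation}\label{eq:heat}
|e^{\tau\Delta}\curl f|_{L^\infty}\lesssim\tau^{-\frac{1+\alpha}2}|f|_{\dot B^{-\alpha}_{\infty,\infty}},\qquad
\Big|\int f\cdot\psi\,dx\Big|\lesssim|f|_{\dot B^{-\alpha}_{\infty,\infty}}|\psi|_{\dot B^\alpha_{1,1}} .
\end{equation}
Finally, if $f_n\to f$ weakly in $L^2$ or uniformly, then $\Delta_jf_n\to\Delta_jf$ pointwise. By Fatou's lemma,
\begin{equation}\label{eq:Fatou}
|f|_{\dot B^s_{p,q}}\le\liminf_{n\to\infty}|f_n|_{\dot B^s_{p,q}} .
\end{equation}

\begin{lemma}\label{lem:density}
Let $q<\infty$ and $f\in L^2_\sigma\cap\dot B^s_{p,q}$. There are $f_n\in C^\infty_{c,\sigma}$ converging to $f$ in $L^2\cap\dot B^s_{p,q}$, and also in $H^3$ if $f\in H^3$.
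\end{lemma}

\begin{proof}
The sums $\sum_{|j|\le J}\Delta_jf$ converge to $f$ in these norms. So we may assume that $f\in L^2\cap L^p$ has Fourier support in an annulus. Fix $m\in\NN$ with $2m+1+s>0$, and set $A=\curl(-\Delta)^{-m-1}f$. Then $f=(-\Delta)^m\curl A$, and all derivatives of $A$ lie in $L^2\cap L^p$ and vanish at infinity.

Let $A_n=\eta(x/n)A$, where $\eta$ is a radial cutoff equal to $1$ near $0$. Then $A_n\to A$ in $H^k\cap W^{k,p}$ for every $k$. The fields $f_n=(-\Delta)^m\curl A_n$ satisfy
\[
|\Delta_j(f_n-f)|_{L^p}\lesssim2^{j(2m+1)}\min\{1,2^{-jk}\}\,|A_n-A|_{W^{k,p}},
\]
and it remains to take $k>2m+1+s$.
\end{proof}

\subsection{A stability lemma}
Consider \eqref{eq:NS} with $\Delta$ replaced by $\nu\Delta$, where $\nu\ge0$. Each datum in $H^\infty_\sigma$ has a unique local smooth solution, which continues while its $H^3$ norm is bounded \cite[Chapter 3]{MB}.

\begin{lemma}\label{lem:stability}
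Let $\overline u\in C^1([0,T];H^\infty_\sigma)$ satisfy $\sup_t|\nabla\overline u|_{W^{3,\infty}}\le K$, and let $u_0\in H^\infty_\sigma$. Put
\[
F=\PP(\p_t\overline u-\nu\Delta\overline u+\overline u\cdot\nabla\overline u),\qquad
\eta=|u_0-\overline u(0)|_{H^3}+\int_0^T|F|_{H^3}\,dt .
\]
There is $C$, depending only on $K$ and $T$, with the following property. If $C\eta\le1$, the solution $u$ with viscosity $\nu$ and datum $u_0$ is smooth on $[0,T]$, and $\sup_t|u-\overline u|_{H^3}\le C\eta$.
\end{lemma}

\begin{proof}
The difference $w=u-\overline u$ solves
\[
\p_tw-\nu\Delta w+\PP(\overline u\cdot\nabla w+w\cdot\nabla w+w\cdot\nabla\overline u)=-F .
\]
In the $H^3$ energy estimate the top order transport terms vanish, and we place all derivatives of $\overline u$ in $L^\infty$. This gives
\[
\frac d{dt}|w|_{H^3}\le C_0(K+|w|_{H^3})|w|_{H^3}+|F|_{H^3}
\]
with an absolute constant $C_0$. Gronwall's inequality and continuity prove the claim with $C=2e^{C_0(K+1)T}$.
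\end{proof}

\section{Growth along long jets}\label{sec:jets}

This section treats the cases that are accessible with $2\frac12$-dimensional flows.

\begin{proposition}\label{prop:jets}\hfill
\begin{enumerate}
\item If $1\le p<\infty$, $-1<s<2$ and $s\ne0$, then $\dot B^s_{p,1}\amp\dot B^s_{p,\infty}$.
\item If $1\le q_1<2<q_0<\infty$, then $\dot B^0_{2,q_0}\amp\dot B^0_{2,\infty}$ and $\dot B^0_{2,1}\amp\dot B^0_{2,q_1}$.
\item If $\alpha\ge4$, then $\dot B^{3-\alpha}_{1,1}\amp\dot B^{-\alpha}_{\infty,\infty}$.
\end{enumerate}
\end{proposition}

\subsection{The approximate solution}
Write $x=(y,z)\in\RR^2\times\RR$. A \emph{planar flow} is a three-component Euler solution $W=\curl A$ on $[0,T]$ whose potential $A(t,y)$ and pressure $\Pi(t,y)$ are smooth, independent of $z$, and compactly supported in $y$.

Fix $\chi\in C_c^\infty((-1,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[0,1]$. For $L\ge1$ set $\chi_L=\chi(z/L)$ and
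\[
\overline v_L=\curl\big[\chi_LA(\chi_Lt,y)\big].
\]
Then
\begin{equation}\label{eq:vL}
\overline v_L=\chi_LW(\chi_Lt,y)+L^{-1}R(t,y,z/L),
\end{equation}
where $R$ is smooth, compactly supported and independent of $L$. Moreover $\overline v_L=W$ for $0\le z\le L$.

\begin{lemma}\label{lem:lift}
For large $L$, the Euler solution $v_L$ with datum $\overline v_L(0)$ is smooth on $[0,T]$, and
\begin{equation}\label{eq:lift0}
\sup_t|v_L-\overline v_L|_{H^3}\lesssim_{A,\Pi,T}L^{-1/2}.
\end{equation}
If $p<\infty$ and $-1<s<2$, then for all $q_0,q_1$,
\begin{align}
\limsup_{L\to\infty}L^{-1/p}|v_L(0)|_{\dot B^s_{p,q_0}}&\le3|W(0)|_{\dot B^s_{p,q_0}(\RR^2)},\label{eq:lift1}\\
\liminf_{L\to\infty}L^{-1/p}|v_L(T)|_{\dot B^s_{p,q_1}}&\ge|W(T)|_{\dot B^s_{p,q_1}(\RR^2)}.\label{eq:lift2}
\end{align}
\end{lemma}

\begin{proof}
For each constant $c\in[0,1]$, the field $cW(ct,y)$ solves the Euler equations with pressure $c^2\Pi(ct,y)$. Each $z$-derivative of a function of $z/L$ gains a factor $L^{-1}$. Hence
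\[
\p_t\overline v_L+\overline v_L\cdot\nabla\overline v_L+\nabla\big[\chi_L^2\Pi(\chi_Lt,y)\big]
\]
is $O(L^{-1})$ in $C^3$, and is supported in a set of volume $O(L)$. Its $H^3$ norm is $O(L^{-1/2})$. Since $\overline v_L$ is bounded in $W^{4,\infty}$, Lemma \ref{lem:stability} gives \eqref{eq:lift0}.

Let $K_j$ be the kernel of $\Delta_j$ on $\RR^3$. Then $\int K_j(y,z)\,dz$ is the kernel of $\Delta_j$ on $\RR^2$. For $G\in C_c^\infty(\RR^3)$ and $G_L=G(y,z/L)$ we have
\[
(\Delta_jG_L)(y,L\zeta)=\int K_j(y',z')\,G(y-y',\zeta-z'/L)\,dy'dz' .
\]
By continuity of translations, this converges to $(\Delta_jG(\cdot,\zeta))(y)$ uniformly and in $L^p(dy\,d\zeta)$. Applying this to \eqref{eq:vL} at $t=0$ gives
\[
L^{-1/p}|\Delta_jv_L(0)|_{L^p}\to|\chi|_{L^p}|\Delta_jW(0)|_{L^p(\RR^2)} .
\]
Since $v_L(0)=\curl(\chi_LA(0))$, the left side is at most $C\min\{2^j,2^{-2j}\}$. Dominated convergence in $j$ proves \eqref{eq:lift1}.

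At time $T$, the error \eqref{eq:lift0} tends to zero uniformly. Thus $(\Delta_jv_L(T))(y,L\zeta)\to\Delta_jW(T,y)$ for $0<\zeta<1$, and Fatou's lemma gives \eqref{eq:lift2}.
\end{proof}

\subsection{Changing the phase}
Let $(\rho,\varphi)$ be polar coordinates in $y$. Fix a nonzero $g\in C_c^\infty((1,2))$, and for smooth $\Theta$ put
\[
w_\Theta=g(\rho)\cos(\varphi-\Theta(\rho)).
\]
Given two phases $\Theta_0$ and $\Theta_1$, choose $\gamma\in C_c^\infty((0,\infty))$ equal to $\Theta_1-\Theta_0$ on the support of $g$. For $\delta>0$ define
\[
W(t)=\delta\rho\gamma(\rho)\,\e_\varphi+w_{\Theta_0+\delta t\gamma}\,\e_z,\qquad0\le t\le T=\delta^{-1}.
\]
The horizontal part is a steady vortex that transports the vertical part. So $W$ is a planar flow, with
\[
A=\delta\Big(\int_\rho^\infty\rho'\gamma\,d\rho'\Big)\e_z-\rho g\sin(\varphi-\Theta_0-\delta t\gamma)\,\e_\rho,\qquad
\Pi=-\delta^2\int_\rho^\infty\rho'\gamma^2\,d\rho' .
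\]
For $-1<s<2$, the horizontal part is $O(\delta)$ in $\dot B^s_{p,1}(\RR^2)$. We take $\delta$ small and then $L$ large in Lemma \ref{lem:lift}. For $p<\infty$ and $-1<s<2$ this shows that
\begin{equation}\label{eq:criterion}
\sup_{\Theta_0,\Theta_1}\frac{|w_{\Theta_1}|_{\dot B^s_{p,q_1}(\RR^2)}}{|w_{\Theta_0}|_{\dot B^s_{p,q_0}(\RR^2)}}=\infty
\quad\Longrightarrow\quad\dot B^s_{p,q_0}\amp\dot B^s_{p,q_1}.
\end{equation}

We only need the profiles
\[
w_*=g\cos\varphi,\qquad w_n=g\cos(\varphi-e^{n\rho}).
\]
They have the same $L^p$ norms, since they differ by a rotation of each circle.

\begin{lemma}\label{lem:spread}
As $n\to\infty$, $\ \sup_j|\Delta_jw_n|_{L^2(\RR^2)}\to0$.
\end{lemma}

\begin{proof}
Define $\rho_j$ by $e^{n\rho_j}=2^j$. Take a partition of unity $\eta_-+\eta_0+\eta_+=1$ in $\rho$, with derivatives $O(\sqrt n)$, whose members are supported respectively in
\[
\{\rho\le\rho_j-n^{-1/2}\},\qquad\{|\rho-\rho_j|\le2n^{-1/2}\},\qquad\{\rho\ge\rho_j+n^{-1/2}\}.
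\]
First, $|\eta_0w_n|_{L^2}\lesssim n^{-1/4}$. Next, $|\nabla(\eta_-w_n)|\lesssim n2^je^{-\sqrt n}$, so $|\Delta_j(\eta_-w_n)|_{L^2}\lesssim ne^{-\sqrt n}$. Finally,
\[
\eta_+w_n=\D B+O(e^{-n}),\qquad B=-\eta_+g\,n^{-1}e^{-n\rho}\sin(\varphi-e^{n\rho})\,\e_\rho,
\]
with all terms supported in $\{1\le\rho\le2\}$. Since $|B|\lesssim2^{-j}e^{-\sqrt n}$, we get $|\Delta_j(\eta_+w_n)|_{L^2}\lesssim e^{-\sqrt n}$. The constants do not depend on $j$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:jets}}
\begin{proof}
By Lemma \ref{lem:spread}, $w_n\rightharpoonup0$ in $L^2(\RR^2)$. The $w_n$ are uniformly bounded and supported in a fixed disk. Hence $\psi*w_n\to0$ in $L^p$ for every Schwartz function $\psi$.

\step{Part 1: The case $s\ne0$}
For $s>0$ and any $J$,
\[
|w_*|_{L^p}=|w_n|_{L^p}\le\Big|\sum_{j\le J}\Delta_jw_n\Big|_{L^p}+C2^{-Js}|w_n|_{\dot B^s_{p,\infty}} .
\]
The first term on the right tends to zero, so $|w_n|_{\dot B^s_{p,\infty}}\to\infty$. Apply \eqref{eq:criterion}, going from $w_*$ to $w_n$.

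Now let $-1<s<0$. The formula for $A$ shows that $w_n$ is the curl of a uniformly bounded field supported in a fixed disk. Thus $|\Delta_jw_n|_{L^p}\lesssim\min\{2^j,1\}$, and $|w_n|_{\dot B^s_{p,1}}\to0$ by dominated convergence. Apply \eqref{eq:criterion}, going from $w_n$ to $w_*$.

\step{Part 2: The case $s=0$, $p=2$}
The sequence $(|\Delta_jw_n|_{L^2})_j$ has $\ell^2$ norm $\sim1$, and its $\ell^\infty$ norm tends to zero. So its $\ell^{q_0}$ norm tends to zero and its $\ell^{q_1}$ norm tends to infinity. Apply \eqref{eq:criterion} in the two directions.

\step{Part 3: The case $\alpha\ge4$}
Fix an integer $k>\alpha/2$ and a nonzero $h\in C_c^\infty(\RR^2)$ supported in the unit disk. The potential $A=(0,\Delta_y^kh,0)$ gives the steady planar flow $W=w\,\e_z$, with $w=\p_1\Delta_y^kh\ne0$ and $\Pi=0$. We have $|\Delta_jv_L(0)|_{L^1}\lesssim L\min\{2^{2kj},1\}$, and therefore
\begin{equation}\label{eq:jetdata}
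|v_L(0)|_{\dot B^{3-\alpha}_{1,1}}\le CL .
\end{equation}
Here and below $c$ and $C$ are independent of $T$ and $L$.

Choose $\psi\in C^\infty_{c,\sigma}$ equal to $(x_1,x_2,-2x_3)$ for $|x|\le3$, and put $\psi_L=\psi(x/L)$ with $L\in2^\NN$. By \eqref{eq:vL} and \eqref{eq:lift0}, $v_L=\chi_Lw\,\e_z+O_T(L^{-1/2})$ in $L^2$ on $[0,T]$. Thus
\[
\frac d{dt}\int v_L\cdot\psi_L\,dx=\int v_L\otimes v_L:\nabla\psi_L\,dx=-2|\chi|_{L^2}^2|w|_{L^2}^2+O_T(L^{-1}).
\]
Also $|\psi_L|_{\dot B^\alpha_{1,1}}=CL^{3-\alpha}\le CL^{-1}$. Integrate in time and use \eqref{eq:heat}, \eqref{eq:embed} and \eqref{eq:jetdata}. For $L$ large depending on $T$, we obtain
\[
|v_L(T)|_{\dot B^{-\alpha}_{\infty,\infty}}\ge(cT-C)L .
\]
Since $T$ is arbitrary, comparison with \eqref{eq:jetdata} finishes the proof.
\end{proof}

\section{Growth by separating vortex rings}\label{sec:rings}

Both statements of the next proposition come from one family of axisymmetric flows.

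\begin{proposition}\label{prop:rings}\hfill
\begin{enumerate}
\item If $1\le p\le\infty$ and $-4+\frac3p<s<-1+\frac2p$, then $\dot B^s_{p,1}\amp\dot B^{s-3/p}_{\infty,\infty}$.
\item If $2<p<4$, then $\dot B^0_{p,1}\amp\dot B^0_{p,\infty}$.
\end{enumerate}
\end{proposition}

We use cylindrical coordinates $(r,\theta,z)$ and the quadrant $Q=\{r>0,\ z>0\}$. Norms are taken on $\RR^3$, while integrals over $Q$ use the measure $dr\,dz$. The parameter $a>0$ is small, and
\[
\ell=\log(1/a).
\]
Implicit constants are independent of $a$ and of time.

A circle meets a ball of radius $\varrho$ in a set of length $O(\varrho)$. So if $f=f_\theta(r,z)\e_\theta$, the integral of $|f|$ over such a ball is at most $C\varrho\iint|f_\theta|\,dr\,dz$. The rapid decay of the kernel of $\Delta_j$ then gives
\begin{equation}\label{eq:filament}
|\Delta_jf|_{L^\infty}\lesssim4^j\iint|f_\theta|\,dr\,dz .
\end{equation}

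\subsection{The initial data}
Fix a nonzero radial $H\in C_c^\infty(\RR^2)$, supported in the unit disk and nondecreasing in the radius. Define
\[
G=a^{-2}H\Big(\frac{r-1}a,\frac za\Big)\e_\theta,\qquad
\Omega_0=\omega_0\,\e_\theta=a\,\p_zG,\qquad
v_0=\curl(-\Delta)^{-1}\Omega_0 .
\]
Then $v_0\in H^\infty_\sigma$ and $\curl v_0=\Omega_0$. The function $\omega_0$ is odd in $z$ and nonnegative on $Q$.

\begin{lemma}\label{lem:data}
We have $|v_0|_{L^2}\sim1$. Moreover,
\begin{align}
|v_0|_{\dot B^s_{p,1}}&\lesssim\ell\,\big(a+a^{\frac2p-1-s}\big)&&\text{if }-4+\tfrac3p<s<-1+\tfrac2p,\label{eq:datasmall}\\
|v_0|_{\dot B^0_{p,\infty}}&\gtrsim a^{\frac2p-1}&&\text{if }2<p<\infty.\label{eq:datalarge}
\end{align}
\end{lemma}

\begin{proof}
The field $v_0$ is obtained from $aG$ by a multiplier of degree zero. We claim that
\begin{equation}\label{eq:blocks}
|\Delta_jv_0|_{L^p}\lesssim a|\Delta_jG|_{L^p}\lesssim
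\begin{cases}
a\,2^{j(4-3/p)},&2^j\le1,\\
a\,2^{j(2-2/p)},&1\le2^j\le a^{-1},\\
a^{2/p-1}(2^ja)^{-2},&2^j\ge a^{-1}.
\end{cases}
\end{equation}
For the first line, write $G=\curl(\Psi\e_z)$ with $\Psi=\int_r^\infty G_\theta\,dr'$. Then $|\Psi|_{L^1}\lesssim1$, and Bernstein's inequality applies. For the second, interpolate between $|G|_{L^1}\lesssim1$ and \eqref{eq:filament}. For the third, use $|\nabla^2G|_{L^p}\lesssim a^{2/p-4}$. Summing \eqref{eq:blocks} proves \eqref{eq:datasmall}.

For $p=2$, \eqref{eq:blocks} gives $|\Delta_jv_0|_{L^2}\lesssim\min\{2^ja,(2^ja)^{-2}\}$, so $|v_0|_{L^2}\lesssim1$. Conversely,
\[
a^{-2}\sim|\Omega_0|_{L^2}^2\le|v_0|_{L^2}|\curl\Omega_0|_{L^2}\lesssim a^{-2}|v_0|_{L^2}.
\]
Thus $|v_0|_{L^2}\sim1$, and $|\Delta_jv_0|_{L^2}\gtrsim1$ for some $j$ with $2^ja\sim1$. For this $j$, H\"older's inequality and \eqref{eq:blocks} with the conjugate exponent $p'$ give
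\[
1\lesssim|\Delta_jv_0|_{L^p}|\Delta_jv_0|_{L^{p'}}\lesssim a^{1-2/p}|\Delta_jv_0|_{L^p}.
\]
This is \eqref{eq:datalarge}.
\end{proof}

\subsection{Separation of the rings}
Axisymmetric Euler flows without swirl, with $\omega_0/r\in C_c^\infty(\RR^3)$, are smooth for all time and have compactly supported vorticity; see \cite{UY}, \cite[Section 4.3]{MB}, or \cite[Lemma 2.1]{CX}. Let $v=v_r\e_r+v_z\e_z$ be the solution with datum $v_0$. Its vorticity is $\Omega=\omega\e_\theta$, where $\omega=\p_zv_r-\p_rv_z$. The ratio $\omega/r$ is transported by $v$, or equivalently
\[
\p_t\omega+\p_r(v_r\omega)+\p_z(v_z\omega)=0 .
\]
By uniqueness $\omega$ stays odd in $z$, and $v_z=0$ on $\{z=0\}$. Consequently, for all $t\ge0$,
\begin{equation}\label{eq:conserved}
0\le\omega\lesssim a^{-2}r\ \text{ on }Q,\qquad\int_Q\omega\lesssim1,\qquad|v(t)|_{L^2}\sim1 .
\end{equation}

The monotonicity in the next lemma is due to Choi and Jeong \cite{CJ}.

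\begin{lemma}\label{lem:moment}
The moment $P(t)=\int_Qr^2\omega$ satisfies
\begin{equation}\label{eq:Pdot}
P'(t)=-\int_0^\infty r\,v_r(t,r,0)^2\,dr .
\end{equation}
For all $t\ge0$,
\begin{equation}\label{eq:bounds}
P(t)\lesssim1,\qquad|\Omega(t)|_{L^1}\lesssim1,\qquad|\Omega(t)|_{L^2}\lesssim a^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $P'=2\int_Qrv_r(\p_zv_r-\p_rv_z)$. The first term equals the right side of \eqref{eq:Pdot}. Since $\p_r(rv_r)=-r\p_zv_z$, the second equals
\[
2\int_Qv_z\,\p_r(rv_r)=-\int_Qr\,\p_z(v_z^2)=0 .
\]
Hence $P(t)\le P(0)\lesssim1$. The other bounds follow from \eqref{eq:conserved}, because $\int_Qr\omega\le(P\int_Q\omega)^{1/2}$ and $\int_Qr\omega^2\lesssim a^{-2}P$.
\end{proof}

Let $\Omega^\pm=\Omega\,\mathbf 1_{\{\pm z>0\}}$. We measure the interaction of the two halves by
\[
I(t)=\iint\frac{|\Omega^+(t,x)|\,|\Omega^-(t,x')|}{|x-x'|}\,dx\,dx' .
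\]

\begin{lemma}\label{lem:separation}
For each fixed $a$, $\ \liminf_{t\to\infty}I(t)=0$.
\end{lemma}

\begin{proof}
Since $P\ge0$, \eqref{eq:Pdot} provides times $t_n\to\infty$ with $\int_0^\infty r\,v_r(t_n,r,0)^2\,dr\to0$. The Biot-Savart law and the odd symmetry give
\[
-v_r(t,r,0)=\int_Qk(r,r',z')\,\omega(t,r',z')\,dr'dz',
\]
where
\[
k=\frac{r'z'}{2\pi}\int_0^{2\pi}\frac{\cos\theta\,d\theta}{(r^2+r'^2+z'^2-2rr'\cos\theta)^{3/2}} .
\]
Pairing $\theta$ with $\theta+\pi$ shows that $k>0$. So $k$ has a positive lower bound when $1\le r\le2$ and $(r',z')$ lies in a compact set $K\subset Q$. As $\omega\ge0$ on $Q$, we conclude that $\int_K\omega(t_n)\to0$ for every such $K$.

Fix $R,Z>0$. On the rectangle $(0,R)\times(0,Z)$, the functions $r\omega(t_n)$ are bounded by $Ca^{-2}R^2$. They tend to zero in $L^1$ on its compact subsets, and hence in $L^1$ on the whole rectangle. The region $r\ge R$ contributes at most $P(0)/R$ to $\int_Qr\omega$. Letting $R\to\infty$, we find
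\[
|\Omega^+(t_n)\mathbf 1_{\{z\le Z\}}|_{L^1}\to0\qquad\text{for every }Z .
\]
By \eqref{eq:bounds}, $\int|\Omega(x')||x-x'|^{-1}dx'\lesssim|\Omega|_{L^1}+|\Omega|_{L^2}\lesssim a^{-1}$ for all $x$. Splitting $I$ according to whether $x_3\le Z$ gives
\[
I(t_n)\lesssim a^{-1}|\Omega^+(t_n)\mathbf 1_{\{z\le Z\}}|_{L^1}+Z^{-1}.
\]
Let $n\to\infty$ and then $Z\to\infty$.
\end{proof}

From now on, $T=T(a)>0$ is a time at which $I(T)\le a$, and $\Omega$, $\Omega^\pm$, $\omega$ are evaluated at $T$.

\subsection{Distribution of the energy after separation}
The energy at length scale $\sqrt\tau$ is measured by
\[
E(\tau)=\tau\int\Omega\cdot e^{\tau\Delta}\Omega\,dx .
\]
By Plancherel's theorem,
\begin{equation}\label{eq:spectrum}
\int_0^\infty E(\tau)\frac{d\tau}\tau=|v(T)|_{L^2}^2\sim1,\qquad|\Delta_jv(T)|_{L^2}^2\lesssim E(4^{-j}).
\end{equation}

\begin{lemma}\label{lem:spectrum}
For all sufficiently small $a$ the following hold.
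\begin{enumerate}
\item $E(\tau)\lesssim\ell^{-1}$ for every $\tau\le a$.
\item $E(\tau_*)\gtrsim\ell^{-1}$ for some $\tau_*\gtrsim\ell^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The idea is that one half of the vorticity, having a sign, has an almost monotone spectrum.

\step{Step 1: Reduction to one half}
Put $E_+(\tau)=\tau\int\Omega^+\cdot e^{\tau\Delta}\Omega^+dx$. By symmetry,
\[
E-2E_+=2\tau\int\Omega^+\cdot e^{\tau\Delta}\Omega^-dx .
\]
The heat kernel $\mathcal K_\tau$ satisfies $\tau\mathcal K_\tau(x)\lesssim|x|^{-1}$ and $\int_0^\infty\mathcal K_\tau(x)\,d\tau=(4\pi|x|)^{-1}$. Therefore
\begin{equation}\label{eq:cross}
\sup_\tau|E-2E_+|+\int_0^\infty|E-2E_+|\frac{d\tau}\tau\lesssim I(T)\le a .
\end{equation}

\step{Step 2: Almost monotonicity}
We integrate out the angles, as in \cite{GS}. Write $\omega'=\omega(r',z')$ and $d^2=(r-r')^2+(z-z')^2$. Then
\[
E_+(\tau)=c\,\tau^{-1/2}\iint_{Q\times Q}rr'\,e^{-d^2/4\tau}J\Big(\frac{rr'}{2\tau}\Big)\omega\omega',\qquad
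J(\lambda)=\int_0^{2\pi}e^{-\lambda(1-\cos\theta)}\cos\theta\,d\theta ,
\]
with an absolute constant $c>0$. The function $J$ is positive on $(0,\infty)$. It is asymptotic to $\pi\lambda$ at $0$ and to $\sqrt{2\pi/\lambda}$ at infinity. Since $\omega\ge0$ on $Q$, it follows that
\[
E_+(\tau)\sim m(\tau):=\iint_{Q\times Q}\sqrt{rr'}\,\min\Big\{1,\Big(\frac{rr'}\tau\Big)^{3/2}\Big\}e^{-d^2/4\tau}\,\omega\omega' .
\]
By \eqref{eq:spectrum} and \eqref{eq:cross},
\begin{equation}\label{eq:mtotal}
\int_0^\infty m(\tau)\frac{d\tau}\tau\sim1 .
\end{equation}

Let $\tau\le\tau'$. Where $rr'\ge\tau'$, the minimum equals $1$ for both parameters, and the Gaussian factor is at least as large for $\tau'$ as for $\tau$. Where $rr'<\tau'$, the kernel is at most $\sqrt{\tau'}$. Using $\int_Q\omega\lesssim1$, we obtain
\begin{equation}\label{eq:monotone}
m(\tau)\le m(\tau')+C_1\sqrt{\tau'}\qquad\text{for }0<\tau\le\tau' .
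\end{equation}

\step{Step 3: The upper bound}
Let $\tau\le a$. Average \eqref{eq:monotone} over $\tau'\in[a,\sqrt a]$ with respect to $d\tau'/\tau'$, which has total mass $\ell/2$. By \eqref{eq:mtotal},
\[
m(\tau)\lesssim\ell^{-1}+a^{1/4}\lesssim\ell^{-1}.
\]
Together with \eqref{eq:cross}, this proves (1).

\step{Step 4: The lower bound}
By \eqref{eq:bounds},
\[
m(\tau)\lesssim\tau|\Omega^+|_{L^2}^2\lesssim\tau a^{-2},\qquad m(\tau)\le\tau^{-3/2}P(T)^2\lesssim\tau^{-3/2}.
\]
So for a large fixed $C_2$, the interval $[a^3,C_2]$ carries at least half of the integral \eqref{eq:mtotal}. This interval has logarithmic length $O(\ell)$. Hence $m(\tau)\ge c_1/\ell$ for some $\tau$, with $c_1>0$ independent of $a$. Put
\[
\tau_*=\max\Big\{\tau,\ \Big(\frac{c_1}{2C_1\ell}\Big)^2\Big\}.
\]
Either $\tau_*=\tau$, or \eqref{eq:monotone} applies with $C_1\sqrt{\tau_*}=c_1/(2\ell)$. In both cases $m(\tau_*)\ge c_1/(2\ell)$. Now \eqref{eq:cross} proves (2).
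\end{proof}

\subsection{Proof of Proposition \ref{prop:rings}}
\begin{proof}
We compare $v_0$ with $v(T)$ and let $a\to0$.

\step{Part 1: Forward in time}
Here $\alpha=\frac3p-s>1$. By Lemma \ref{lem:spectrum}(2), \eqref{eq:bounds} and \eqref{eq:heat},
\[
\ell^{-1}\lesssim E(\tau_*)\le\tau_*|\Omega|_{L^1}|e^{\tau_*\Delta}\Omega|_{L^\infty}
\lesssim\tau_*^{\frac{1-\alpha}2}|v(T)|_{\dot B^{-\alpha}_{\infty,\infty}}
\lesssim\ell^{\alpha-1}|v(T)|_{\dot B^{-\alpha}_{\infty,\infty}} .
\]
Thus $|v(T)|_{\dot B^{-\alpha}_{\infty,\infty}}\gtrsim\ell^{-\alpha}$. By \eqref{eq:datasmall}, $|v_0|_{\dot B^s_{p,1}}$ is bounded by a positive power of $a$. The ratio of the two norms therefore tends to infinity.

\step{Part 2: Backward in time}
Let $2<p<4$. From \eqref{eq:filament} and \eqref{eq:conserved} we get $|\Delta_jv(T)|_{L^\infty}\lesssim2^j$. From \eqref{eq:bounds}, \eqref{eq:spectrum} and Lemma \ref{lem:spectrum}(1) we get
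\[
|\Delta_jv(T)|_{L^2}\lesssim
\begin{cases}
1,&2^j<a^{-1/2},\\
\min\{\ell^{-1/2},(2^ja)^{-1}\},&2^j\ge a^{-1/2}.
\end{cases}
\]
Interpolating between $L^2$ and $L^\infty$ and summing in $j$,
\[
|v(T)|_{\dot B^0_{p,1}}\lesssim a^{\frac1p-\frac12}+a^{\frac2p-1}\sum_{j\in\ZZ}(2^ja)^{1-\frac2p}\min\big\{\ell^{-\frac1p},(2^ja)^{-\frac2p}\big\}.
\]
Because $2<p<4$, the terms of the sum decay geometrically on both sides of $2^ja=\ell^{1/2}$. The sum is therefore $O(\ell^{\frac12-\frac2p})$. Dividing by \eqref{eq:datalarge} gives
\[
\frac{|v(T)|_{\dot B^0_{p,1}}}{|v_0|_{\dot B^0_{p,\infty}}}\lesssim a^{\frac12-\frac1p}+\ell^{\frac12-\frac2p}\longrightarrow0 .
\]
The reversed field $-v(T-t)$ is a smooth Euler solution on $[0,T]$, and it has the required growth.
\end{proof}

\section{Stability of the growth under viscosity}\label{sec:viscous}

We now return to \eqref{eq:NS}.

\begin{proposition}\label{prop:transfer}
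Let $X$ and $Y$ be homogeneous Besov spaces with the same exponent $\alpha>1$, where $X$ has finite third index. If $X\amp Y$, then \eqref{eq:NS} has norm inflation from $X$ to $Y$ at every $b_0\in H^\infty_\sigma$. If $\alpha<\frac32$, one can also require $|u_0-b_0|_{L^2}\le\ep$ in \eqref{eq:inflation}.
\end{proposition}

\begin{proof}
Fix $\ep>0$. Let $b$ be the smooth solution of \eqref{eq:NS} with datum $b_0$ on some interval $[0,t_0]$.

\step{Step 1: Normalization}
Take an Euler solution whose growth ratio exceeds $\ep^{-2}$. Using the symmetry $v\mapsto cv(ct,x)$, we can arrange that
\begin{equation}\label{eq:normalized}
|v(0)|_X<\ep,\qquad|v(T)|_Y>\ep^{-1}.
\end{equation}
Approximate $v(0)$ in $H^3\cap X$ by Lemma \ref{lem:density}. By Lemma \ref{lem:stability} with $\nu=0$, the corresponding solutions exist on $[0,T]$ and converge to $v$ in $H^3$. By \eqref{eq:Fatou}, they eventually satisfy \eqref{eq:normalized}. So we may assume $v(0)\in C^\infty_{c,\sigma}$.

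\step{Step 2: Rescaling}
For $\lambda\in2^\NN$ write
\[
u(t,x)=\lambda^\alpha\,\widetilde u(\lambda^{1+\alpha}t,\lambda x),
\]
and define $\widetilde b$ from $b$ in the same way. This change preserves the $X$ and $Y$ norms. It turns \eqref{eq:NS} into the same system with viscosity $\nu=\lambda^{1-\alpha}$.

For large $\lambda$, the field $\widetilde b$ is defined on $[0,T]$, and $\sup_t|\widetilde b|_{W^{4,\infty}}\lesssim_b\lambda^{-\alpha}$. The approximate solution $\overline u=\widetilde b+v$ is bounded in $W^{4,\infty}$ uniformly in $\lambda$. Its error is
\[
F=\PP(\widetilde b\cdot\nabla v+v\cdot\nabla\widetilde b-\nu\Delta v),\qquad
\sup_t|F|_{H^3}\lesssim_{b,v}\lambda^{-\alpha}+\lambda^{1-\alpha}\to0 .
\]
By Lemma \ref{lem:stability}, the solution $\widetilde u$ with datum $\overline u(0)$ is smooth on $[0,T]$ for large $\lambda$, and $\widetilde u(T)\to v(T)$ uniformly. By \eqref{eq:Fatou}, eventually $|\widetilde u(T)|_Y>\ep^{-1}$.

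In the original variables, $t^*=\lambda^{-1-\alpha}T\to0$ and $u_0-b_0=\lambda^\alpha v(0,\lambda x)$. This proves \eqref{eq:inflation}. Finally, $|u_0-b_0|_{L^2}=\lambda^{\alpha-3/2}|v(0)|_{L^2}$, which tends to zero if $\alpha<\frac32$.
\end{proof}

\section{Proof of main theorems}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:largest}}
\begin{proof}
The hypothesis gives $\alpha>1+\frac1p\ge1$. For $\alpha<4$, Proposition \ref{prop:rings}(1) gives $\dot B^s_{p,1}\amp\dot B^{-\alpha}_{\infty,\infty}$. For $\alpha\ge4$, the same relation follows from Proposition \ref{prop:jets}(3) and \eqref{eq:embed}. Now apply Proposition \ref{prop:transfer}. The last assertion of the theorem is the case $p=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
Suppose first that $(s,p)\ne(0,2)$. It is enough to treat $q_0=1$ and $q_1=\infty$. If $s<-1+\frac2p$, use Theorem \ref{thm:largest} and \eqref{eq:embed}. Otherwise
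\[
-1+\frac2p\le s<-1+\frac3p,
\]
which forces $p<\infty$ and $-1<s<2$. If $s\ne0$, use Proposition \ref{prop:jets}(1). If $s=0$, then $2<p<3$, and we use Proposition \ref{prop:rings}(2). In either case Proposition \ref{prop:transfer} gives the inflation.

Now let $(s,p)=(0,2)$. If $q_0>2$ or $q_1<2$, use Proposition \ref{prop:jets}(2), Proposition \ref{prop:transfer}, and the monotonicity of the spaces in the third index. If $q_0\le2\le q_1$, the energy inequality gives
\[
|u(t)|_{\dot B^0_{2,q_1}}\lesssim|u_0|_{L^2}\lesssim|b_0|_{L^2}+|u_0-b_0|_{\dot B^0_{2,q_0}},
\]
which excludes \eqref{eq:inflation} for small $\ep$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Leray}}
Leray-Hopf solutions are taken weakly continuous in $L^2$, with the energy inequality from time $0$ holding for every $t$. We use two classical facts about them \cite{LR}. They satisfy Duhamel's formula. Also, if $U$ is a smooth solution on $[0,t^*]$, then
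\begin{equation}\label{eq:weakstrong}
|u(t^*)-U(t^*)|_{L^2}\le|u_0-U(0)|_{L^2}\exp\int_0^{t^*}|\nabla U|_{L^\infty}\,dt .
\end{equation}

The first task is to obtain inflation from perturbations of small energy.

\begin{lemma}\label{lem:smallenergy}
If $s_*(p)<s<-1+\frac3p$, then \eqref{eq:NS} has norm inflation from $L^2\cap\dot B^s_{p,1}$ to $\dot B^s_{p,\infty}$ at every $b_0\in H^\infty_\sigma$.
\end{lemma}

\begin{proof}
The hypothesis excludes $(s,p)=(0,2)$, so the proof of Theorem \ref{thm:main} gives $\dot B^s_{p,1}\amp\dot B^s_{p,\infty}$. If $p\ge2$, then $\alpha<\frac32$, and Proposition \ref{prop:transfer} proves the lemma.

Let $p<2$. Then $s>-1+\frac2p$, that is, $p(\alpha-1)<1$. We use many distant copies of one solution. Fix $\ep>0$, and let $b$ be the smooth solution with datum $b_0$ on $[0,t_0]$. Theorem \ref{thm:main} provides a smooth solution $V$ of \eqref{eq:NS} on some $[0,T]$ with
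\[
V(0)\in C^\infty_{c,\sigma},\qquad|V(0)|_{\dot B^s_{p,1}}\le\ep/4,\qquad|V(T)|_{\dot B^s_{p,\infty}}\ge4/\ep .
\]
For $\lambda\in2^\NN$ put $V_\lambda=\lambda V(\lambda^2t,\lambda x)$ and $N=\lceil\lambda^{p(\alpha-1)}\rceil$. Then
\[
1\le N^{1/p}\lambda^{1-\alpha}\le2,\qquad N^{1/2}|V_\lambda(0)|_{L^2}\lesssim_V\lambda^{\frac{p(\alpha-1)-1}2}\to0 .
\]
Fix $\lambda$ so large that $N^{1/2}|V_\lambda(0)|_{L^2}\le\ep/4$ and $t^*=\lambda^{-2}T\le\min\{\ep,t_0\}$. For $D>0$ set
\[
\overline u(t,x)=b(t,x)+\sum_{i=1}^NV_\lambda(t,x-x^{(i)}),\qquad x^{(i)}=(iD,0,0).
\]
As $D\to\infty$, the cross terms in $\overline u\cdot\nabla\overline u$ tend to zero in $L^1(0,t^*;H^3)$. By Lemma \ref{lem:stability}, the solution $u$ with datum $\overline u(0)$ is smooth on $[0,t^*]$ for large $D$, and $u-\overline u\to0$ in $H^3$.

For large $D$ the copies have disjoint supports at $t=0$, so $|u_0-b_0|_{L^2}\le\ep/4$. Since $p<\infty$, for each $j$ we have $|\Delta_j(u_0-b_0)|_{L^p}\to N^{1/p}|\Delta_jV_\lambda(0)|_{L^p}$. Dominated convergence in $j$ gives
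\[
|u_0-b_0|_{\dot B^s_{p,1}}\to N^{1/p}\lambda^{1-\alpha}|V(0)|_{\dot B^s_{p,1}}\le\ep/2 .
\]
For each $i$, $u(t^*,\cdot+x^{(i)})\rightharpoonup V_\lambda(t^*)$ in $L^2$. Apply Fatou's lemma on the balls of radius $R$ about the points $x^{(i)}$, and let $R\to\infty$. This yields
\[
\liminf_{D\to\infty}|\Delta_ju(t^*)|_{L^p}\ge N^{1/p}|\Delta_jV_\lambda(t^*)|_{L^p}\qquad\text{for every }j .
\]
Hence $\liminf_{D\to\infty}|u(t^*)|_{\dot B^s_{p,\infty}}\ge4/\ep$, and any large $D$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Leray}(1)]
Let $\mathcal A_n$ be the set of $u_0\in\mathcal X$ such that every Leray-Hopf solution with datum $u_0$ satisfies $|u(t)|_{\dot B^s_{p,\infty}}>n$ for some $t\in(0,1/n]$. We show that the interior of $\mathcal A_n$ is dense.

By Lemma \ref{lem:density}, smooth fields $b_0$ are dense in $\mathcal X$. For such a $b_0$, Lemma \ref{lem:smallenergy} gives a smooth solution $U$ with $U(0)$ arbitrarily close to $b_0$ in $\mathcal X$, and with $|U(t^*)|_{\dot B^s_{p,\infty}}>n$ for some $0<t^*\le1/n$. By \eqref{eq:Fatou}, the set $\{f:|f|_{\dot B^s_{p,\infty}}>n\}$ is open in $L^2$. Then \eqref{eq:weakstrong} shows that $\mathcal A_n$ contains a neighborhood of $U(0)$.

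By Baire's theorem, $\mathcal G=\bigcap_n\operatorname{int}\mathcal A_n$ is a dense $G_\delta$ set. Let $u$ be a Leray-Hopf solution with datum in $\mathcal G$, and let $n>1/\delta$. The set of $t\in(0,\delta)$ with $|u(t)|_{\dot B^s_{p,\infty}}>n$ is nonempty. It is open by weak continuity and \eqref{eq:Fatou}, so it has positive measure. Since $n$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Leray}(2)]
Constants may now depend on $|u_0|_{L^2}$. Put
\[
w(t)=u(t)-e^{t\Delta}u_0=-\int_0^te^{(t-\tau)\Delta}\PP\D(u\otimes u)\,d\tau .
\]
The energy inequality gives $|\Delta_jw|_{L^2}\lesssim1$. Together with the Cauchy-Schwarz inequality in time, it also gives
\[
|\Delta_jw(t)|_{L^1}\lesssim\int_0^te^{-c4^j(t-\tau)}\min\big\{2^j|u|_{L^2}^2,\ |u|_{L^2}|\nabla u|_{L^2}\big\}\,d\tau\lesssim\min\{t2^j,2^{-j}\}.
\]
For $p\le2$, interpolation between $L^1$ and $L^2$ yields $|\Delta_jw|_{L^p}\lesssim2^{-j(2/p-1)}$. For $p\ge2$, Bernstein's inequality from $L^2$ yields $|\Delta_jw|_{L^p}\lesssim2^{-j(3/p-3/2)}$. Using also Bernstein's inequality from $L^1$, we arrive at
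\[
|\Delta_jw(t)|_{L^p}\lesssim\min\big\{t\,2^{j(4-3/p)},\ 2^{-js_*(p)}\big\}.
\]
For $-4+\frac3p<s<s_*(p)$ this gives $|w(t)|_{\dot B^s_{p,1}}\lesssim1+t$. Since $e^{t\Delta}$ is a contraction on $\dot B^s_{p,q}$, the proof is complete.
\end{proof}

\end{document}
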